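\documentclass[11pt,a4paper]{article}
\usepackage[body={154mm,229mm},top=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\begin{document}
\title{A Short Proof of the Approximation Formula for Excessive Backlog Probabilities of Two Tandem Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the constrained random walk on $\Z_+^2$ that describes two stable queues in tandem with distinct service rates, and let $p_n(x)$ be the probability that the total backlog, started from $x$, reaches $n$ before it reaches $0$. Sezer computed a hitting probability $W_n$ of a half-plane walk in closed form. He proved that it approximates $p_n$ with exponentially decaying relative error at the points $\lfloor nx\rfloor$, where $x(1)>0$ and $x(1)+x(2)<1$. We give a short and self-contained proof of both results. The function $W_n$ is harmonic for $X$ except on one axis, where its drift is $O(\rho^n)$; here $\rho$ is the larger of the two utilizations. One application of Dynkin's formula then gives
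\[
|p_n(x)-W_n(x)|\le C\,(x(1)+x(2))\,\rho^n
\]
for all $n$ and all initial points. The argument needs no coupling, no subsolutions and no large deviations estimates. It also determines exactly when the condition $x(1)>0$ can be dropped.

\medskip
\noindent{\bf MSC classes:} 60G50, 60J10, 60K25.
{\bf Keywords:} constrained random walks, tandem queues, buffer overflow, harmonic functions, Dynkin's formula.
\end{abstract}

\section{Introduction and definitions}\label{s:intro}

Fix positive numbers $\lambda,\mu_1,\mu_2$ with
\[
\lambda+\mu_1+\mu_2=1,\qquad \lambda<\mu_1,\mu_2,\qquad \mu_1\ne\mu_2,
\]
and put $\rho_i\doteq\lambda/\mu_i$ and $\rho\doteq\max(\rho_1,\rho_2)$. At each step the walk $X$ on $\Z_+^2$ attempts one of the jumps $(1,0)$, $(-1,1)$, $(0,-1)$, chosen independently with probabilities $\lambda$, $\mu_1$, $\mu_2$. A jump that would leave $\Z_+^2$ is cancelled. The three jumps are an arrival, a service at the first queue and a service at the second. Write $|x|\doteq x(1)+x(2)$ and
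\[
\tau_n\doteq\inf\{k\ge0:|X_k|=n\},\qquad p_n(x)\doteq P_x(\tau_n<\tau_0).
\]
Thus $p_n$ is the probability that a shared buffer of size $n$ fills up before the system empties.

The limit walk $Y$ of \cite{S18} lives on $\Z\times\Z_+$. It attempts the jumps $(-1,0)$, $(1,1)$, $(0,-1)$ with probabilities $\lambda$, $\mu_1$, $\mu_2$, and the last one is cancelled when the second component is $0$. Let $\tau\doteq\inf\{k\ge 0:Y_k(1)=Y_k(2)\}$. For integers $d,j\ge0$ define
\begin{equation}\label{e:w}
w(d,j)\doteq\rho_2^d+\rho_1^j\,u(d),\qquad
u(d)\doteq c\,(\rho_1^d-\rho_2^d),\qquad
c\doteq\frac{\mu_2-\lambda}{\mu_2-\mu_1},
\end{equation}
and set
\[
W(y)\doteq w\big(y(1)-y(2),\,y(2)\big),\qquad
W_n(x)\doteq W\big(n-x(1),\,x(2)\big)=w\big(n-|x|,\,x(2)\big).
\]

The main theorem of \cite{S18} (Propositions 3.6 and 4.1 of its arXiv version) has two parts:
\begin{enumerate}
\item $P_y(\tau<\infty)=W(y)$ whenever $y(1)\ge y(2)\ge0$.
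\item If $x\in\R_+^2$, $|x|<1$, $x(1)>0$ and $x_n\doteq\lfloor nx\rfloor$, then the relative error
\begin{equation}\label{e:rel}
\frac{|p_n(x_n)-W_n(x_n)|}{p_n(x_n)}
\end{equation}
decays exponentially in $n$.
\end{enumerate}
We prove the first part in Proposition \ref{p:formula}, and a stronger form of the second in Proposition \ref{p:main}.

The existing proofs of the second part and of its extensions \cite{S18,KS,S25} run the two walks with the same increments. They identify the paths on which $\{\tau_n<\tau_0\}$ and $\{\tau<\infty\}$ can differ, bound the probability of these paths stage by stage, and separately bound $p_n$ from below. We evaluate $W_n$ along the path of $X$ instead. Its drift vanishes off the axis $\partial_1\doteq\{x:x(1)=0\}$ and is $O(\rho^n)$ on it, and $W_n(0)$ is $O(\rho^n)$ as well. The error is therefore at most a constant times $\rho^n\,\E_x[\tau_0]$, and $\E_x[\tau_0]$ grows only linearly in $x$. The formula \eqref{e:w} itself shows that $W_n(x_n)$ is exponentially larger than this.

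The whole proof is in Sections \ref{s:limit} and \ref{s:conv}. Its only tools are optional stopping and the convergence of bounded martingales. The later sections are complements. Section \ref{s:axis} treats initial points on $\partial_1$, Section \ref{s:num} checks the error formula against a published computation, and Section \ref{s:review} discusses earlier work and the ideas we take from it.

\section{Analysis of the limit problem}\label{s:limit}

In the coordinates $(d,j)=(y(1)-y(2),y(2))$, the three jumps of $Y$ lead to $(d-1,j)$, $(d,j+1)$ and $(d+1,j-1)$. The drift of a function $f(d,j)$ under $Y$ is therefore
\begin{align}\label{e:G}
Gf(d,j)\doteq{}&\lambda\,[f(d-1,j)-f(d,j)]+\mu_1[f(d,j+1)-f(d,j)]\notag\\
&+\mu_2 1_{\{j>0\}}[f(d+1,j-1)-f(d,j)].
\end{align}

\begin{lemma}\label{l:w}
We have $w(0,j)=1$, and $Gw(d,j)=0$ for $d\ge1$, $j\ge 0$. Moreover, for $d,j\ge0$,
\begin{equation}\label{e:bounds}
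0\le u(d)\le|c|\rho^d,\qquad
\max\big(\rho_2^d,\rho_1^{d+j}\big)\le w(d,j)\le(1+|c|)\rho^d .
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $u(0)=0$. For $f(d,j)=\beta^d\alpha^j$,
\[
Gf=f\cdot\Big(\frac\lambda\beta+\mu_1\alpha+\mu_2\frac\beta\alpha-1
+1_{\{j=0\}}\,\mu_2\Big(1-\frac\beta\alpha\Big)\Big).
\]
The function $w$ is a combination of three such terms:
\[
\begin{array}{c|c|c|c}
(\beta,\alpha)&\text{coefficient in }w&(\lambda/\beta,\ \mu_1\alpha,\ \mu_2\beta/\alpha)&\mu_2(1-\beta/\alpha)\\ \hline
(\rho_2,1)&1&(\mu_2,\mu_1,\lambda)&\mu_2-\lambda\\
(\rho_1,\rho_1)&c&(\mu_1,\lambda,\mu_2)&0\\
(\rho_2,\rho_1)&-c&(\mu_2,\lambda,\mu_1)&\mu_2-\mu_1
\end{array}
\]
Each triple sums to $1$, so $Gw=1_{\{j=0\}}\rho_2^d\,[\mu_2-\lambda-c(\mu_2-\mu_1)]=0$.

Both $c$ and $\rho_1-\rho_2$ have the sign of $\mu_2-\mu_1$, so $u(d)=|c|\,|\rho_1^d-\rho_2^d|$. This gives all of \eqref{e:bounds} except $w\ge\rho_1^{d+j}$. If $\rho_1<\rho_2$, that bound follows from $w\ge\rho_2^d$. If $\rho_1>\rho_2$, then $c>1$ and $w\ge\rho_1^j(\rho_2^d+u(d))\ge\rho_1^{d+j}$.
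\end{proof}

\begin{proposition}\label{p:formula}
$P_y(\tau<\infty)=W(y)$ for $y(1)\ge y(2)\ge0$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:w}, $W(Y_{k\wedge\tau})$ is a bounded martingale. It converges almost surely, and its limit has mean $W(y)$. On $\{\tau<\infty\}$ the limit is $1$.

Almost surely, $Y$ has arbitrarily long runs of the jump $(-1,0)$. On $\{\tau=\infty\}$, a run of length $m$ can start only where $Y_k(1)-Y_k(2)>m$. So this difference is unbounded on $\{\tau=\infty\}$, and there the limit is $0$ by \eqref{e:bounds}.
\end{proof}

\section{Convergence of the relative error}\label{s:conv}

For $x\in\R_+^2$ with $0<|x|<1$ define
\[
r(x)\doteq\frac{\rho}{\max\big(\rho_1^{1-x(1)},\,\rho_2^{1-|x|}\big)}.
\]
The denominator is at least $\rho^{1-x(1)}$. Hence $r(x)\le\rho^{x(1)}$, and in particular $r(x)<1$ whenever $x(1)>0$.

\begin{proposition}\label{p:main}
There is a constant $C$, depending only on $\lambda,\mu_1,\mu_2$, such that
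\begin{equation}\label{e:main}
|p_n(x)-W_n(x)|\le C|x|\rho^n\qquad\text{for all $n$ and all }x\in\Z_+^2\text{ with }0<|x|<n.
\end{equation}
If $x\in\R_+^2$, $0<|x|<1$ and $r(x)<1$, then the relative error \eqref{e:rel} is $O(n\,r(x)^n)$. In particular, it decays exponentially whenever $x(1)>0$.
\end{proposition}

Write $Lf(x)\doteq\E_x[f(X_1)]-f(x)$. Dynkin's formula
\begin{equation}\label{e:dynkin}
\E_x[f(X_\sigma)]=f(x)+\E_x\Big[\sum_{k<\sigma}Lf(X_k)\Big]
\end{equation}
holds for every $f$ if the stopping time $\sigma$ is integrable and $X$ stays in a fixed finite set up to time $\sigma$. We need one supporting fact, which is a form of the stability of $X$.

\begin{lemma}\label{l:time}
There is a constant $C_0$ such that $\E_x[\tau_0]\le C_0|x|$ for all $x\in\Z_+^2$.
\end{lemma}

\begin{proof}
Directly from the dynamics,
\begin{align*}
L\big(x(1)^2\big)&=\lambda(1+2x(1))+\mu_11_{\{x(1)>0\}}(1-2x(1))\le1-2(\mu_1-\lambda)x(1),\\
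L\big(|x|^2\big)&=\lambda(1+2|x|)+\mu_21_{\{x(2)>0\}}(1-2|x|)\le1-2(\mu_2-\lambda)|x|+2\mu_2x(1).
\end{align*}
With $a\doteq\mu_2/(\mu_1-\lambda)$, the function $Q(x)\doteq|x|^2+a\,x(1)^2$ thus satisfies
\[
LQ(x)\le1+a-2(\mu_2-\lambda)|x| .
\]
By concavity, $L\sqrt Q\le LQ/(2\sqrt Q)$ for $x\neq0$. Since $\sqrt{Q(x)}\le\sqrt{1+a}\,|x|$, there is $\delta>0$ such that $L\sqrt Q\le-\delta$ outside a finite set.

To handle this finite set, let $\phi(x)\doteq2^{-2x(1)-x(2)}$. An arrival lowers $\phi$ by less than $\phi$, and either service doubles it. At least one service is possible when $x\ne0$, so there $L\phi\ge(\min(\mu_1,\mu_2)-\lambda)\phi>0$. For $K$ large, the nonnegative function $V\doteq\sqrt Q+K(1-\phi)$ therefore satisfies $LV\le-\delta$ at every $x\ne0$. By \eqref{e:dynkin},
\[
\delta\,\E_x[\tau_0\wedge k]\le V(x)\le(\sqrt{1+a}+K)|x| .
\]
Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
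Let $z\in\Z_+^2$, $|z|<n$, and put $(d,j)=(n-|z|,z(2))$. In these coordinates $X$ moves exactly as in \eqref{e:G}, except that the $\mu_1$ term is absent when $z(1)=0$. Since $Gw=0$,
\begin{equation}\label{e:drift}
LW_n(z)=1_{\{z(1)=0\}}\,\mu_1[w(d,j)-w(d,j+1)]
=1_{\{z(1)=0\}}(\mu_1-\lambda)\,\rho_1^j\,u(d).
\end{equation}
When $z(1)=0$ we have $d+j=n$, so \eqref{e:bounds} gives $0\le LW_n(z)\le|c|\rho^n$.

Apply \eqref{e:dynkin} to $W_n$ with $\sigma\doteq\tau_0\wedge\tau_n$. As $W_n(X_\sigma)$ equals $1$ on $\{\tau_n<\tau_0\}$ and $W_n(0)$ otherwise, we obtain
\begin{equation}\label{e:identity}
p_n(x)-W_n(x)=\E_x\Big[\sum_{k<\sigma}LW_n(X_k)\Big]-(1-p_n(x))\,W_n(0).
\end{equation}
The expectation lies in $[0,\,|c|C_0|x|\rho^n]$ by Lemma \ref{l:time}. The term subtracted from it lies in $[0,\,(1+|c|)\rho^n]$ by \eqref{e:bounds}. This proves \eqref{e:main}.

Now take $x\in\R_+^2$ with $0<|x|<1$ and $r(x)<1$. By \eqref{e:bounds},
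\[
W_n(x_n)\ge\max\big(\rho_1^{n-x_n(1)},\rho_2^{n-|x_n|}\big)\ge\rho_1\rho_2^2\,\big(\rho/r(x)\big)^n,
\]
where the factor $\rho_1\rho_2^2$ accounts for the rounding. With \eqref{e:main} this gives
\[
\epsilon_n\doteq\frac{|p_n(x_n)-W_n(x_n)|}{W_n(x_n)}=O(n\,r(x)^n).
\]
Once $\epsilon_n\le1/2$ we have $p_n(x_n)\ge W_n(x_n)/2$, so \eqref{e:rel} is at most $2\epsilon_n$.
\end{proof}

\section{Initial points on $\partial_1$}\label{s:axis}

The condition $x(1)>0$ appears in \cite[Proposition 4.1]{S18} and in the abstract of the journal version, but not in the abstract of the preprint. The next result shows that it cannot be removed altogether. It also shows that $r(x)<1$ is the exact condition for the approximation to hold, and that \eqref{e:main} cannot be improved in general.

\begin{proposition}\label{p:axis}
Let $x\in\R_+^2$, $0<|x|<1$. Then $r(x)<1$ unless
\begin{equation}\label{e:bad}
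x(1)=0\quad\text{and}\quad\rho_2^{1-x(2)}\le\rho_1 .
\end{equation}
Under \eqref{e:bad}, $W_n(x_n)$ is of order $\rho^n$ and $p_n(x_n)$ is of order $n\rho^n$, so the relative error \eqref{e:rel} tends to $1$.
\end{proposition}

\begin{proof}
We already know that $r(x)<1$ if $x(1)>0$. If $x(1)=0$, then $x(2)>0$ and $\rho_2^{1-x(2)}>\rho_2$. If this number also exceeds $\rho_1$, then it exceeds $\rho$, and $r(x)<1$.

Assume \eqref{e:bad}. Then $\rho=\rho_1>\rho_2$ and $\rho_2^{n-|x_n|}\le\rho^n$. Hence \eqref{e:w} and \eqref{e:bounds} give $\rho^n\le W_n(x_n)\le(1+c)\rho^n$, and \eqref{e:main} gives $p_n(x_n)=O(n\rho^n)$.

For the lower bound, note that $u(d)\ge c(1-\rho_2/\rho_1)\rho^d$ for $d\ge1$. By \eqref{e:drift} there is then a constant $c_1>0$ with $LW_n(z)\ge c_1\rho^n1_{\{z(1)=0\}}$ for $|z|<n$. Let $N_n$ be the expected number of times $k<\sigma$ at which $X_k\in\partial_1$, starting from $x_n$. The function $z\mapsto z(1)$ has drift $\lambda-\mu_1+\mu_11_{\{z(1)=0\}}$ and vanishes at $x_n$. So \eqref{e:dynkin} gives
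\[
\mu_1N_n=\E_{x_n}[X_\sigma(1)]+(\mu_1-\lambda)\E_{x_n}[\sigma]\ge(\mu_1-\lambda)\min(|x_n|,n-|x_n|),
\]
because $|X|$ changes by at most $1$ in each step. Thus $N_n$ grows at least linearly in $n$. Finally, \eqref{e:identity} yields $p_n(x_n)\ge(c_1N_n-1-c)\rho^n$.
\end{proof}

\section{Numerical example}\label{s:num}

The identity \eqref{e:identity} is exact, so it can be tested against the computation in \cite[Section 5]{S18}. There $\lambda=0.1$, $\mu_1=0.4$, $\mu_2=0.5$ and $n=60$, and the values reported for $x=(1,0)$ are
\[
p_{60}(x)=1.1285\cdot10^{-35},\qquad W_{60}(x)=1.2037\cdot10^{-35}.
\]
Here $\rho=\rho_1=1/4$ and $c=4$. As $n\to\infty$ we have $\rho^{-n}W_n(x)\to16$ and $\rho^{-n}W_n(0)\to4$. By \eqref{e:drift}, $\rho^{-n}LW_n(z)\to1.2\cdot1_{\{z(1)=0\}}$ boundedly.

The stationary law of $X$ is proportional to $\rho_1^{z(1)}\rho_2^{z(2)}$, and this product is also the mean number of visits to $z$ between two visits to $0$ (see \cite{A}). From $0$ the walk moves to $(1,0)$ with probability $\lambda$ and otherwise stays put. Starting from $(1,0)$, it therefore visits $\partial_1$ on average $\lambda^{-1}\sum_{j\ge1}\rho_2^j=2.5$ times before $\tau_0$. Dominated convergence in \eqref{e:identity} now gives
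\[
\rho^{-n}p_n(x)\to16+1.2\cdot2.5-4=15 .
\]
Indeed, $15\cdot4^{-60}$ rounds to $1.1285\cdot10^{-35}$.

\section{Literature review}\label{s:review}

The study of $p_n$ began in rare event simulation \cite{PW,GK,DSW}; a broad survey is in \cite[Section 6]{S18}. The walk $Y$, the formula for $W$ and the approximation theorem are due to Sezer \cite{S15,S18}. He finds the three exponentials of Lemma \ref{l:w} from single and conjugate points on a characteristic surface. Section \ref{s:limit} is his computation, reduced to what a verification needs. The new argument is in Section \ref{s:conv}.

The error analysis of \cite{S18} concerns the event that $X$ hits the first axis, then the second, and then the exit boundary. Its probability is bounded with mollified subsolutions of a Hamilton--Jacobi--Bellman equation on three glued quadrants, together with an exponential tail bound for the exit time. The denominator of \eqref{e:rel} is handled by a separate large deviations limit. \"Unl\"u and Sezer \cite{US} adapt this scheme to parallel queues. Ba\c{s}o\u{g}lu Kabran and Sezer \cite{KS} treat Markov modulated tandem queues; they keep the decomposition of the event but work with superharmonic functions. Both papers bound $p_n$ from below with subharmonic functions.

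The closest work is \cite{S25}, on tandem networks of higher dimension. There auxiliary $Y$-superharmonic functions are evaluated along $X$, one for each stage of the event above, and their excess drift on $\partial_1$ is offset by a decreasing term. The idea that this drift is small enough to be paid for over time is thus already present there. That proof still needs a pathwise comparison of the two walks, a truncation of time and a separate lower bound for $p_n$. Applying the idea to $W_n$ itself removes all three steps, as well as the stages and the auxiliary functions. The region $\{r(x)<1\}$ is the two-dimensional form of the region in \cite{S25}. The bound there loses a factor $\rho^{-\epsilon n}$, where ours loses a factor $n$.

Two further ingredients are classical. Expressing the effect of a change in boundary transitions as an accumulated one-step error is the principle of the Markov reward approach \cite{vDP}, which \cite{GBO} applies to stationary measures of quarter-plane walks. Lemma \ref{l:time} is a drift argument in the manner of Foster \cite{F}; other explicit Lyapunov functions for Jackson networks are given in \cite{IT}.

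\section{Conclusion}

\subsection{Equal service rates}
The proof also covers $\mu_1=\mu_2$. Since $c=\rho_1(1-\rho_2)/(\rho_1-\rho_2)$, the function $u(d)$ tends to $(1-\rho)d\rho^d$ as the two rates merge, and $Gw=0$ passes to the limit. The bounds \eqref{e:bounds} become
\[
0\le u(d)\le d\rho^d,\qquad \rho^d\le w(d,j)\le(1+d)\rho^d,
\]
and Lemma \ref{l:time} does not use $\mu_1\ne\mu_2$. Proposition \ref{p:formula} therefore holds with the same proof, and \eqref{e:identity} gives $|p_n(x)-W_n(x)|\le Cn|x|\rho^n$. The relative error is $O(n^2\rho^{n|x|})$ for every $x\in\R_+^2$ with $0<|x|<1$.

\subsection{Other processes}
An identity of the form \eqref{e:identity} holds for any function that equals $1$ on the exit boundary. To use it for another network, one needs a bound on the mean emptying time and a bound on the drift of the approximating function along the boundaries that the limit walk ignores. It would be interesting to carry this out for the models of \cite{US,KS}, where in general no closed formula for the limit probability is known.

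\end{document}
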